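\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\iu}{{\rm i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Choquard equations with a strong magnetic field]{Semiclassical limit for Choquard equations with a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

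\begin{document}

\begin{abstract}
We study the semiclassical Choquard equation with a magnetic potential of size $\e^{-1}$, a problem posed by Moroz and Van Schaftingen. For all admissible exponents we construct solutions with one peak in each of finitely many wells of a concentration function, which depends on both the electric potential and the magnetic field. We prove that peaks can only form where the electric force balances the force on their magnetic moment. For $p<2$ we show that every nonzero constant field destroys the axial symmetry and the uniqueness of ground states.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
In Pekar's model of the polaron, an electron is trapped by the polarization it creates in a crystal. In external fields its stationary states solve the case $N=3$, $\alpha=p=2$ of the Choquard equation
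\begin{equation}\label{eq:general}
\Big(\frac{\e}{\iu}\nabla-\mathcal A(x)\Big)^2\psi+V(x)\psi
=\e^{-\alpha}\big(I_\alpha*|\psi|^p\big)|\psi|^{p-2}\psi\quad\text{in }\R^N ,
\end{equation}
where $I_\alpha(x)=|x|^{\alpha-N}$. See \cite{guide} for the physical background. Throughout the paper
\begin{equation}\label{eq:range}
N\ge2,\qquad 0<\alpha<N,\qquad \frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha}.
\end{equation}
This is exactly the range in which the autonomous equation without magnetic field has ground states \cite{MVS13}.

For $\mathcal A=0$, the limit $\e\to0$ has been studied extensively. Wei and Winter \cite{WW} found multi-peak solutions in Pekar's case by a finite-dimensional reduction. Moroz and Van Schaftingen \cite{MVS15} treated local minima of $V$ for $p\ge2$, and multi-peak solutions for general nonlinearities were obtained in \cite{YZZ}. Cingolani and Tanaka constructed single peaks at minima, including the case $p<2$ \cite{CT1}, and later at maxima and saddle points \cite{CT2}. Further results for $p<2$ are in \cite{Secchi,ZYC}. For a magnetic potential independent of $\e$, Cingolani, Secchi and Squassina \cite{CSS} obtained multi-peak solutions at the minima of $V$ when $N=3$ and $\alpha=p=2$. In that regime the field disappears from the limiting equation, and it plays no role in locating the peaks.

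The field survives in the limit when $\mathcal A=A/\e$. For the local nonlinear Schr\"odinger equation this \emph{strong field regime} was analysed by Di Cosmo and Van Schaftingen \cite{DCVS}; see also \cite{FR}. They found single peaks at local minima of a limiting energy and recovered the Lorentz force. The corresponding question for the Choquard equation is Problem~4 in the survey \cite{guide}, and we know of no earlier result on it. We answer it here when the linear part of the equation is uniformly positive.

With $\mathcal A=A/\e$ and $u(y)=\psi(\e y)$, equation \eqref{eq:general} becomes
\begin{equation}\label{eq:main}
D_\e^2u+V(\e y)u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u,\qquad D_\e=\frac1\iu\nabla-\frac{A(\e y)}{\e}.
\end{equation}
Let $A'$ be the Jacobian matrix of $A$ and let $B=A'-A'^{T}$ be the magnetic field. For $N=3$ one has $By=\curl A\times y$. The limiting equation at a point $\xi$ is
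\begin{equation}\label{eq:limit}
(D^\xi)^2U+V(\xi)U=\big(I_\alpha*|U|^p\big)|U|^{p-2}U,\qquad D^\xi=\frac1\iu\nabla-\frac12B(\xi)y .
\end{equation}

\subsection{Statement of the main results}
The following two conditions are in force in the whole paper.
\begin{description}
\item[(A1)] $A\in C^1(\R^N,\R^N)$.
\item[(V1)] $V\colon\R^N\to\R$ is continuous and bounded below, and there are $\lambda,\e_0>0$ such that, for $0<\e\le\e_0$ and $u\in C_c^\infty(\R^N,\C)$,
\[
\|u\|_\e^2:=\int |D_\e u|^2+V(\e y)|u|^2\ \ge\ \lambda\int|u|^2 .
\]
\end{description}
Condition (V1) holds if $\inf V>0$. It also holds if $V$ is bounded below and $\inf(V+B_{21})>0$, because $\int|D_\e u|^2\ge\int B_{21}(\e y)|u|^2$. No growth restriction is imposed on $A$ or $V$.

Let $H_\e$ be the completion of $C_c^\infty(\R^N,\C)$ for $\|\cdot\|_\e$, regarded as a real Hilbert space. By a solution of \eqref{eq:main} we mean a critical point in $H_\e$ of
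\[
J_\e(u)=\frac12\|u\|_\e^2-\frac1{2p}\D(u),\qquad \D(u)=\int\big(I_\alpha*|u|^p\big)|u|^p .
\]
On $X_\xi=\{U\in L^2: D^\xi U\in L^2\}$ we set
\[
\Q_\xi(U)=\int|D^\xi U|^2+V(\xi)|U|^2,\qquad
S(\xi)=\inf_{U\in X_\xi\setminus\{0\}}\frac{\Q_\xi(U)}{\D(U)^{1/p}} .
\]
The function $S$ is positive and continuous, and the infimum is attained (Proposition~\ref{prop:cc}). A minimizer normalized by $\Q_\xi(U)=\D(U)$ solves \eqref{eq:limit} and is called a \emph{ground state} at $\xi$. Its energy is the \emph{concentration function}
\[
\CC(\xi)=\frac{p-1}{2p}\,S(\xi)^{\frac p{p-1}} .
\]
For the existence result we assume in addition:
\begin{description}
\item[(V2)] There are pairwise disjoint bounded open sets $O_1,\dots,O_k$ with
\[
m_i:=\inf_{O_i}\CC<\min_{\partial O_i}\CC,\qquad i=1,\dots,k .
\]
\end{description}
We put $\M_i=\{x\in O_i:\CC(x)=m_i\}$.

A profile $U$ is placed at a point $x$ by means of the operator
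\[
(T_{\e,x}U)\Big(\frac x\e+y\Big)=\exp\Big(\frac{\iu}{\e}A(x)\cdot y+\frac\iu2\,y\cdot A'(x)y\Big)U(y).
\]
We fix $\zeta\in C_c^\infty(\{|y|<2\},[0,1])$ with $\zeta=1$ for $|y|\le1$, and write $\zeta_R=\zeta(\cdot/R)$.

\begin{definition}\label{def:conc}
Let $\e_n\to0$. A sequence $u_n\in H_{\e_n}$ \emph{concentrates} at the distinct points $\xi_1,\dots,\xi_k$, with profiles $U_i\in X_{\xi_i}\setminus\{0\}$, if there are $x_n^i\to\xi_i$ such that
\begin{equation}\label{eq:conc}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\Big\|u_n-\sum_{i=1}^kT_{\e_n,x_n^i}(\zeta_RU_i)\Big\|_{\e_n}=0 .
\end{equation}
In this case we write $d_n(y)=\min_i|y-x^i_n/\e_n|$.
\end{definition}

Decay will be measured by the exponent
\begin{equation}\label{eq:s}
s=\frac{2(N-\alpha)}{2-p}-N\ \text{ if }p<2,\qquad s>N\text{ arbitrary}\ \text{ if }p\ge2 .
\end{equation}
By \eqref{eq:range}, $s>N$ in both cases.

\begin{theorem}\label{thm:main}
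Assume \textup{(A1)}, \textup{(V1)} and \textup{(V2)}. For every small $\e>0$, equation \eqref{eq:main} has a solution $u_\e$, and $J_\e(u_\e)\to m_1+\dots+m_k$ as $\e\to0$. Every sequence $\e_n\to0$ has a subsequence along which $u_{\e_n}$ concentrates at points $\xi_i\in\M_i$, $i=1,\dots,k$, with profiles that are ground states at $\xi_i$. Along this subsequence
\begin{equation}\label{eq:tail}
\int_{\{d_n>R\}}|D_{\e_n}u_{\e_n}|^2+|u_{\e_n}|^2\le CR^{-s}\qquad\text{for all }R\ge1 .
\end{equation}
\end{theorem}

The next result is a necessary condition for concentration. Its profiles need not be ground states.

\begin{theorem}\label{thm:force}
Assume \textup{(V1)}, $A\in C^2$ and $V\in C^1$. Suppose that a sequence of solutions of \eqref{eq:main} concentrates at $\xi_1,\dots,\xi_k$ with profiles $U_1,\dots,U_k$. Let $\jj_i=\Re(\overline{U_i}D^{\xi_i}U_i)$ be the current of $U_i$. Then
\begin{equation}\label{eq:force}
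\partial_lV(\xi_i)\int|U_i|^2\,dy=\int \jj_i(y)\cdot\partial_lB(\xi_i)y\,dy,\qquad l=1,\dots,N .
\end{equation}
If $U_i$ is a ground state and $\CC$ is differentiable at $\xi_i$, then $\nabla\CC(\xi_i)=0$.
\end{theorem}

For $N=3$ the right-hand side of \eqref{eq:force} is $\partial_l\curl A(\xi_i)\cdot\int y\times\jj_i$, the force on a magnetic dipole.

When $V=0$ and $N=3$, rotation and scaling in \eqref{eq:limit} give $\CC=c\,|\curl A|^{\frac{\alpha+2}{2(p-1)}-\frac12}$, where both $c$ and the exponent are positive. The two theorems therefore describe trapping by the magnetic field alone.

\begin{corollary}
Let $N=3$, $V=0$, $A\in C^2$ and $\inf(\curl A)_3>0$. If \textup{(V2)} holds with $|\curl A|$ in place of $\CC$, then \eqref{eq:main} has solutions concentrating at one minimum point of $|\curl A|$ in each $O_i$. Conversely, a peak with a ground state profile can only form at a critical point of $|\curl A|$.
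\end{corollary}

Our last result concerns the limiting equation, which is invariant under phase changes and under the magnetic translations
\[
\tau_zU(y)=e^{\frac\iu2B(\xi)z\cdot y}\,U(y-z).
\]
If $B(\xi)\ne0$, there is a two-dimensional plane, invariant under $B(\xi)$, on which $B(\xi)$ is nonzero. The rotations $\mathcal R_\theta$ in this plane also preserve \eqref{eq:limit}. For $N=3$ they are the rotations about the field.

Without a field, ground states are radial for every $p$ \cite{MVS13}. In a weak field they are unique and symmetric for the local equation \cite{BNVS} and in Pekar's case \cite{GWY}. For $p<2$ this fails, however weak the field is.

\begin{theorem}\label{thm:break}
Let $p<2$ and $B(\xi)\neq0$, and let $U$ be any ground state at $\xi$.
\begin{itemize}
\item[(i)] For $R\ge1$ we have $cR^{-s}\le\int_{|y|>R}|D^\xi U|^2+|U|^2\le CR^{-s}$, with $c>0$.
\item[(ii)] There are only finitely many $\theta\in\R/2\pi\mathbb Z$ such that $U\circ\mathcal R_\theta=e^{\iu\omega}\tau_zU$ for some $\omega\in\R$ and $z\in\R^N$.
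\end{itemize}
In particular, no ground state is axially symmetric, even up to a phase. There is a continuum of ground states that are pairwise distinct modulo phases and magnetic translations.
\end{theorem}

Thus the exponent in \eqref{eq:tail} is optimal for $p<2$, and a proof of Theorem~\ref{thm:main} in the whole range \eqref{eq:range} cannot rely on uniqueness. We follow the local variational scheme of Byeon and Jeanjean \cite{BJ}, which was adapted to magnetic equations in \cite{CJS} and to the Hartree equation in \cite{CSS}. It replaces nondegeneracy by compactness of the ground states and by a gradient estimate near the expected solutions. We define the relevant neighbourhood through $k+1$ gauge invariant numbers, and we use neither a penalization term nor exponential decay.

We do not prove existence at maxima or saddle points of $\CC$. Nor do we treat potentials violating (V1), for instance when $V$ and $B$ both vanish at infinity; for the local equation, decaying potentials are allowed in \cite{DCVS}.

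\subsection{A heuristic remark: the tail of a ground state}
The following picture motivates Theorem~\ref{thm:break} and is not used in its proof. At distance $R$ from the peak, $I_\alpha*|U|^p$ is of order $R^{\alpha-N}$. A bump of height $t$ placed there gains an energy $R^{\alpha-N}t^p$ and costs $t^2$. If $p<2$ the gain wins for small $t$, so a ground state must fill the whole space. For a function with a fixed angular momentum, the field raises the cost to $R^2t^2$. A ground state should therefore change its winding number as $R$ grows, presumably through an array of vortices.

\medskip
\begin{center}\textbf{Plan of the paper.}\end{center}
Section~2 deals with compactness, decay and symmetry breaking, and contains the proof of Theorem~\ref{thm:break}. In Section~3 we set up the minimax argument and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:force} is proved in Section~4.

\medskip
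\begin{center}\textbf{Main notations.}\end{center}
\begin{enumerate}
\item $\mu=N-\alpha$ and $r=2Np/(N+\alpha)$. By \eqref{eq:range}, $p<r$ and $\frac12-\frac1N<\frac1r<\frac12$.
\item $\phi_u=I_\alpha*|u|^p$ and $[u]=\D(u)^{1/(2p)}$.
\item $\langle\cdot,\cdot\rangle_\e$ and $\langle\cdot,\cdot\rangle_\xi$ are the real scalar products given by $\|\cdot\|_\e^2$ and $\Q_\xi$.
\item $\one_G$ is the indicator function of $G$, and $G/\e=\{y:\e y\in G\}$.
\item $c$ and $C$ are positive constants that do not depend on $\e\in(0,\e_0]$ or on $n$.
\end{enumerate}

\section{Properties of the set of ground states}

\subsection{Basic inequalities and a change of gauge}
By (V1),
\begin{equation}\label{eq:coer}
\int|D_\e u|^2+(1+|V(\e y)|)|u|^2\le C\|u\|_\e^2 .
\end{equation}
We use the diamagnetic inequality $|\nabla|u||\le|D_\e u|$ and the Hardy--Littlewood--Sobolev inequality $[u]\le C\|u\|_{L^r}$; see \cite{LL}. With the Sobolev inequality they give a constant $C_0$ such that
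\begin{equation}\label{eq:C0}
[u]\le C_0\|u\|_\e .
\end{equation}
They also show that $\D$ is of class $C^1$ on $L^r$, with a derivative that is uniformly continuous on bounded sets.

Since $I_\alpha=c\,I_{\alpha/2}*I_{\alpha/2}$, we have $[u]=c\,\|(I_{\alpha/2}*|u|^p)^{1/p}\|_{L^{2p}}$. Hence $[\,\cdot\,]$ is a norm, by Minkowski's inequality, and it is monotone in $|u|$. The same factorization gives
\begin{equation}\label{eq:CS}
\int\phi_u|v|^p\le[u]^p[v]^p .
\end{equation}
Fix $\sigma\in(0,\mu)$ with $Np>N+\alpha+\sigma$. The Hardy--Littlewood--Sobolev inequality for $I_{\alpha+\sigma}$ yields
\begin{equation}\label{eq:far}
\iint_{|y-z|\ge L}\frac{|u(y)|^p|v(z)|^p}{|y-z|^{\mu}}\,dy\,dz\le CL^{-\sigma}\|u\|_\e^p\|v\|_\e^p .
\end{equation}

We shall use the nonlocal Brezis--Lieb lemma \cite[Lemma 2.4]{MVS13}: if $(v_n)$ is bounded in $L^r$ and $v_n\to v$ a.e., then
\begin{equation}\label{eq:BL}
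\D(v_n)-\D(v_n-v)\to\D(v).
\end{equation}
It holds for complex valued functions as well, because $|v_n|^p-|v_n-v|^p\to|v|^p$ strongly and $|v_n-v|^p\to0$ weakly in $L^{r/p}$.

If $\eta$ is real, bounded and Lipschitz, then $\|\eta u\|_\e\le C\|\eta\|_{W^{1,\infty}}\|u\|_\e$. If moreover $u$ solves \eqref{eq:main}, testing with $\eta^2u$ gives
\begin{equation}\label{eq:cacc}
\|\eta u\|_\e^2=\int\eta^2\phi_u|u|^p+\int|\nabla\eta|^2|u|^2 .
\end{equation}

Finally, $D_\e T_{\e,x}=T_{\e,x}\big(\frac1\iu\nabla-A_{\e,x}\big)$, where
\[
A_{\e,x}(y)=\frac{A(x+\e y)-A(x)}{\e}-\frac12\big(A'(x)+A'(x)^T\big)y .
\]
As $(\e,x)\to(0,\xi)$, we have $A_{\e,x}\to\frac12B(\xi)y$ and $V(x+\e y)\to V(\xi)$ locally uniformly in $y$. Hence, for $v\in H^1$ with compact support,
\begin{equation}\label{eq:test}
\|T_{\e,x}v\|_\e^2\to\Q_\xi(v),\qquad [T_{\e,x}v]=[v].
\end{equation}
As $C_c^\infty$ is dense in $X_\xi$, it follows that $\Q_\xi\ge\lambda\|\cdot\|_{L^2}^2$ and $S(\xi)\ge C_0^{-2}$. In particular, the linear potential $\frac12B(\xi)x$ and the constant $V(\xi)$ satisfy (A1) and (V1). For these data \eqref{eq:main} coincides with \eqref{eq:limit}, so the facts above also apply to \eqref{eq:limit}.

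\subsection{A compactness property}
Let $K\subset\R^N$ be compact and put $S_K=\inf_KS$. We call a sequence $w_n\in H_{\e_n}$ \emph{$K$-admissible} if $\e_n\to0$, $\|w_n\|_{\e_n}$ is bounded, and
\[
\sup\{\dist(\e_ny,K):y\in\supp w_n\}\to0 .
\]
The next proposition adapts the concentration-compactness argument of \cite{Lions,EL}. In Pekar's case, the existence of ground states in a constant field is in \cite{GHW}.

\begin{proposition}\label{prop:cc}
The function $S$ is continuous, and the infimum defining $S(\xi)$ is attained. If $(w_n)$ is $K$-admissible, then the following facts hold.
\begin{itemize}
\item[(i)] $\|w_n\|_{\e_n}^2\ge S_K[w_n]^2-o(1)$.
\item[(ii)] If $[w_n]=1$ and $\|w_n\|_{\e_n}^2\to S_K$, then a subsequence concentrates at a single point $\xi\in K$. Its profile $U$ satisfies $[U]=1$ and $\Q_\xi(U)=S(\xi)=S_K$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\ell$ be the infimum of $\liminf_n\|w_n\|^2_{\e_n}$ over all $K$-admissible sequences with $[w_n]=1$. By \eqref{eq:C0} and \eqref{eq:test}, $0<\ell\le S_K$. By homogeneity, (i) holds with $\ell$ in place of $S_K$. A diagonal choice gives an admissible sequence with $[w_n]=1$ and $\|w_n\|_{\e_n}^2\to\ell$. Consider any such sequence.

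The functions $|w_n|$ are bounded in $H^1$ and do not tend to zero in $L^r$. By \cite[Lemma I.1]{Lions} there are points $y_n$ with $\int_{|y-y_n|<1}|w_n|^2\ge c$. Up to a subsequence, $x_n=\e_ny_n\to\xi\in K$. Write $T_n=T_{\e_n,x_n}$. By \eqref{eq:coer}, the functions $v_n=T_n^{-1}w_n$ are bounded in $H^1_{\rm loc}$. We may assume that they converge, weakly in $H^1_{\rm loc}$ and a.e., to some $U\ne0$. Lower semicontinuity in \eqref{eq:coer} shows that $U\in X_\xi$. Let $\theta=\D(U)\in(0,1]$.

For fixed $R$, the sequence $z_n^R=w_n-T_n(\zeta_RU)$ is $K$-admissible, and
\begin{equation}\label{eq:rem}
\lim_{n}\|z_n^R\|_{\e_n}^2=\ell-2\langle U,\zeta_RU\rangle_\xi+\Q_\xi(\zeta_RU).
\end{equation}
The right-hand side tends to $\ell-\Q_\xi(U)$ as $R\to\infty$. Moreover $|[z_n^R]-[v_n-U]|\le[(1-\zeta_R)U]$, and $\D(v_n-U)\to1-\theta$ by \eqref{eq:BL}. Applying (i), with the constant $\ell$, to $z^R_n$ and letting $R\to\infty$, we get
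\[
\ell\ge\Q_\xi(U)+\ell(1-\theta)^{1/p}\ge S(\xi)\theta^{1/p}+\ell(1-\theta)^{1/p}\ge\ell\big(\theta^{1/p}+(1-\theta)^{1/p}\big).
\]
Since $p>1$, this forces $\theta=1$ and $\ell=\Q_\xi(U)=S(\xi)=S_K$. Then \eqref{eq:rem} gives \eqref{eq:conc}, which proves (i) and (ii). The choice $K=\{\xi\}$ shows that $S(\xi)$ is attained.

The function $S$ is upper semicontinuous, being an infimum over $C_c^\infty$ of continuous functions of $\xi$. Let $\xi_n\to\xi$. Choose $v_n\in C_c^\infty$ with $[v_n]=1$ and $\Q_{\xi_n}(v_n)\le S(\xi_n)+1/n$. If $\e_n\to0$ fast enough, then $w_n=T_{\e_n,\xi_n}v_n$ is $\{\xi\}$-admissible and $\|w_n\|_{\e_n}^2\le S(\xi_n)+2/n$. By (i), $\liminf_n S(\xi_n)\ge S(\xi)$.
\end{proof}

\subsection{Decay of concentrating solutions}

\begin{proposition}\label{prop:tail}
Let $u_n$ be solutions of \eqref{eq:main}, with $\e=\e_n$, which concentrate at $\xi_1,\dots,\xi_k$. Then
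\[
\int_{\{d_n>R\}}|D_{\e_n}u_n|^2+|u_n|^2\le CR^{-s}\qquad\text{for all $n$ and all }R\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\eta_R=\min\{1,(d_n/R-1)_+\}$ and $e_n(R)=\|\eta_Ru_n\|_{\e_n}^2$. For $R\ge2R'$, the function $\eta_R$ vanishes on the supports of all $T_{\e_n,x^i_n}(\zeta_{R'}U_i)$. Also $e_n(R)\to0$ as $R\to\infty$ for each fixed $n$. So \eqref{eq:conc} implies
\begin{equation}\label{eq:small}
\sup_ne_n(R)\to0\qquad\text{as }R\to\infty .
\end{equation}
We drop the index $n$ and put
\[
\gamma=N\Big(1-\frac p2\Big)_+,\qquad P(R)=\int_{\{d<2R\}}|u|^p .
\]
By \eqref{eq:range} and \eqref{eq:s}, we have $2\gamma<\mu$ and $\gamma-\mu-sp/2\le-s$.

Apply \eqref{eq:cacc} with $\eta_{4R}$. The last term there is at most $CR^{-2}e(R)$. In the other term, split the source of $\phi_u$ in two. The part in $\{d\ge2R\}$ contributes at most $\D(\eta_Ru)\le Ce(R)^p$. The part in $\{d<2R\}$ generates a potential bounded by $CP(R)d^{-\mu}$ on $\{d\ge4R\}$. Furthermore,
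\[
\int_{\{d\ge4R\}}d^{-\mu}|u|^p\le CR^{\gamma-\mu}e(R)^{p/2},
\]
by H\"older's inequality if $p<2$ and by Sobolev's inequality if $p\ge2$. Therefore
\begin{equation}\label{eq:rec}
e(4R)\le C\big(R^{-2}+e(R)^{p-1}\big)e(R)+CP(R)R^{\gamma-\mu}e(R)^{p/2}.
\end{equation}

Let $\delta\in(0,1]$, $R_0\ge1$ and $R_j=4^jR_0$. Suppose that $e(R_l)\le\delta4^{-ls}$ for $0\le l\le j$. Then $P(R_j)\le CR_0^\gamma$. For $p\ge2$ this is Sobolev's inequality. For $p<2$, H\"older's inequality gives
\[
P(R_j)\le CR_0^\gamma+C\sum_{l<j}R_l^\gamma e(R_l)^{p/2}\le CR_0^\gamma\Big(1+\sum_{l\ge0}4^{l(\gamma-sp/2)}\Big),
\]
and $\gamma-sp/2<N(1-p)<0$. Now \eqref{eq:rec} yields
\[
e(R_{j+1})\le C\big(\delta R_0^{-2}+\delta^p+R_0^{2\gamma-\mu}\big)4^{-js},
\]
with $C$ independent of $\delta$, $R_0$ and $j$. Choose first $\delta$ small and then $R_0$ large, so that the right-hand side is at most $\delta4^{-(j+1)s}$ and, by \eqref{eq:small}, $e(R_0)\le\delta$. By induction $e(R_j)\le\delta4^{-js}$ for all $j$, and \eqref{eq:coer} gives the conclusion.
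\end{proof}

\subsection{Symmetry breaking}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
Write $D=D^\xi$, $\Q=\Q_\xi$ and $\phi=\phi_U$. The upper bound in (i) is Proposition~\ref{prop:tail} for the constant sequence $u_n=U$, with the linear potential $\frac12B(\xi)x$ and the constant $V(\xi)$.

\emph{Step 1: a minimality property.} We have $\Q(U)=\D(U)=S(\xi)^{p/(p-1)}$. By \eqref{eq:CS}, the definition of $S(\xi)$ and Young's inequality, every $w\in X_\xi$ satisfies
\[
\int\phi|w|^p\le\Q(U)^{1-p/2}\Q(w)^{p/2}\le\Big(1-\frac p2\Big)\Q(U)+\frac p2\Q(w).
\]
Since $\int\phi|U|^p=\Q(U)$, this reads
\begin{equation}\label{eq:min}
\int\phi\,\big(|w|^p-|U|^p\big)\le\frac p2\big(\Q(w)-\Q(U)\big).
\end{equation}

\emph{Step 2: estimates on cubes.} For $z\in\mathbb Z^N$, let $\Pi_z$ and $\Pi_z^*$ be the cubes centred at $z$ with sides $1$ and $3$. Put
\[
a_z=\inf_{\Pi_z}\phi,\qquad G_z=\int_{\Pi_z}\phi|U|^p,\qquad M_z=\int_{\Pi_z}|U|^2,\qquad E_z=\int_{\Pi_z^*}|DU|^2+|U|^2 .
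\]
As $U\neq0$, we have $a_z\ge c(1+|z|)^{-\mu}$.

Fix a nonzero $\psi\in C_c^\infty$ supported in $\Pi_0$. Choose $\omega$ with $\langle U,e^{\iu\omega}\tau_z\psi\rangle_\xi=0$, and take $w=U+te^{\iu\omega}\tau_z\psi$, $t>0$, in \eqref{eq:min}. We have $w=U$ outside $\Pi_z$, and $|w|^p\ge2^{1-p}t^p|\tau_z\psi|^p-|U|^p$. Hence $c\,a_zt^p-2G_z\le Ct^2$. Maximizing over $t$, which is possible because $p<2$, we obtain
\begin{equation}\label{eq:low}
G_z\ge c\,a_z^{2/(2-p)} .
\end{equation}

Next, split the source of $\phi$ into its parts inside and outside $\Pi_z^*$. If $y,y'\in\Pi_z$ and $y''\notin\Pi_z^*$, then $|y'-y''|\le(1+\sqrt N)|y-y''|$. So the potential of the outer part is at most $Ca_z$ on $\Pi_z$. The inner part contributes to $G_z$ at most $\D(\one_{\Pi_z^*}U)\le CE_z^p$. By H\"older's inequality and \eqref{eq:low},
\[
G_z\le Ca_zM_z^{p/2}+CE_z^p\le CG_z^{1-p/2}M_z^{p/2}+CE_z^p .
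\]
Young's inequality then gives
\begin{equation}\label{eq:key}
G_z\le CM_z+CE_z^p .
\end{equation}
The numbers $E_z$ are bounded and $M_z\le E_z$. Thus \eqref{eq:low} and \eqref{eq:key} imply
\begin{equation}\label{eq:alg}
E_z\ge c(1+|z|)^{-2\mu/(2-p)} .
\end{equation}
Summing over the cubes $\Pi^*_z\subset\{|y|>R\}$ proves the lower bound in (i).

\emph{Step 3: no ground state has a definite angular momentum.} Suppose that $U\circ\mathcal R_\theta=e^{\iu m\theta}U$ for all $\theta$, with $m\in\mathbb Z$. Let $\varrho$ be the radial coordinate in the plane of rotation. The angular component of $\frac12B(\xi)y$ equals $b\varrho/2$ with $b\ne0$, and so
\[
|DU|^2\ge\Big(\frac m\varrho-\frac{b\varrho}2\Big)^2|U|^2 .
\]
Put $F(R)=\int_{\{\varrho>R\}}|DU|^2+|U|^2$. For large $R$ it follows that $\int_{\{\varrho>R\}}|U|^2\le CR^{-2}F(R)$.

Let $L=2\sqrt N$, and apply \eqref{eq:cacc} with $\eta=\min\{1,(\varrho-R-L-1)_+\}$. Whenever $\Pi_z$ meets the support of $\eta$, we have $\Pi_z^*\subset\{\varrho>R\}$. Summing \eqref{eq:key} over these cubes, we find
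\[
F(R+L+2)\le C\Q(\eta U)\le C\int_{\{\varrho>R\}}|U|^2+CF(R)^p\le C\big(R^{-2}+F(R)^{p-1}\big)F(R).
\]
Since $F(R)\to0$, we get $F(R+L+2)\le\frac12F(R)$ for large $R$. So $F$ decays exponentially, which contradicts \eqref{eq:alg}.

\emph{Step 4: proof of (ii).} We have $(\tau_zU)\circ\mathcal R_\theta=\tau_{\mathcal R_{-\theta}z}(U\circ\mathcal R_\theta)$, and magnetic translations commute up to phases. So the set of angles in (ii) does not change when $U$ is replaced by a magnetic translate. By (i), $|y||U|^2\in L^1$, and we may assume that $\int y|U|^2=0$.

Comparing barycentres, we see that $U\circ\mathcal R_\theta=e^{\iu\omega}\tau_zU$ forces $z=0$. The set in (ii) is therefore $\{\theta:U\circ\mathcal R_\theta\in\C U\}$, a closed subgroup of the circle. If it were infinite, it would be the whole circle. Then $\theta\mapsto e^{\iu\omega}$ would be a continuous character, hence of the form $e^{\iu m\theta}$, and Step~3 excludes this.
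\end{proof}

\section{The local minimax argument}

\subsection{Notations and framework}
In this section (V2) is assumed. The sets $\M_i$ are compact and nonempty, because $\CC$ is continuous. Let $\M=\bigcup_i\M_i$. Choose $\beta>0$ such that
\[
\Omega_i=\{x:\dist(x,\M_i)\le2\beta\}\subset O_i\qquad\text{for all }i,
\]
and put $\Lambda=\{x:\dist(x,\M)<\beta\}$. We write
\[
S_i=\min_{\Omega_i}S,\qquad\nu_i=S_i^{1/(2p-2)},\qquad E=m_1+\dots+m_k .
\]
Thus $m_i=\frac{p-1}{2p}\nu_i^{2p}$, and $[U]=\nu_i$ for every ground state $U$ at a point of $\M_i$. For $u\in H_\e$ define
\[
t_0(u)=[\one_{\R^N\setminus(\Lambda/\e)}u],\qquad t_i(u)=[\one_{\Omega_i/\e}u]\quad(1\le i\le k),
\]
\[
\rho_\e(u)=\max\{t_0(u),|t_1(u)-\nu_1|,\dots,|t_k(u)-\nu_k|\}.
\]
By \eqref{eq:C0}, $\rho_\e$ is $C_0$-Lipschitz on $H_\e$. We fix $\delta>0$ with
\begin{equation}\label{eq:delta}
(k+1)C_0^2(2\delta)^{2p-2}\le\tfrac12 .
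\end{equation}
Since $S_i\ge C_0^{-2}$, we have $\delta<\nu_i/2$. As $[u]\le t_0(u)+\dots+t_k(u)$, the sets
\[
Z_\e=\{u\in H_\e:\rho_\e(u)\le\delta,\ J_\e(u)\le E+1\}
\]
are bounded, uniformly in $\e$.

\begin{lemma}\label{lem:cut}
Let $\e_n\to0$ and $u_n\in Z_{\e_n}$. There are $w_n^0,\dots,w_n^k\in H_{\e_n}$ such that
\[
\Big\|u_n-\sum_{i=0}^kw_n^i\Big\|_{\e_n}\to0,\qquad[w_n^0]\le\delta,\qquad\supp w_n^i\subset\Omega_i/\e_n\quad(1\le i\le k).
\]
Moreover:
\begin{itemize}
\item[(a)] $J_{\e_n}(u_n)=\sum_{i=0}^kJ_{\e_n}(w_n^i)+o(1)$;
\item[(b)] $J_{\e_n}'(u_n)w_n^i=\|w_n^i\|_{\e_n}^2-\D(w_n^i)+o(1)$ for $0\le i\le k$;
\item[(c)] $t_i(u_n)^{2p}=\D(w_n^i)+\D(\one_{\Omega_i/\e_n}w_n^0)+o(1)$ for $1\le i\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Drop the index $n$. Let $h(y)=\dist(y,\M/\e)$ and $L=\e^{-1/2}$. The region $\{\beta/\e<h<2\beta/\e\}$ contains at least $c\,\e^{-1/2}$ disjoint layers $\{a<h<a+3L\}$. On one of them, the integral on the left of \eqref{eq:coer} is at most $C\e^{1/2}$. For this $a$ put
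\[
w^i=\one_{\Omega_i/\e}\min\{1,(a+L-h)_+\}\,u\quad(1\le i\le k),\qquad w^0=\min\{1,(h-a-2L)_+\}\,u .
\]
The difference $u-\sum_iw^i$ is the product of $u$ and a uniformly Lipschitz cut-off supported in the layer, so its norm tends to zero. Also $[w^0]\le t_0(u)\le\delta$.

By the uniform continuity of $\D$ and $\D'$ on bounded sets, we may replace $u$ by $\sum_iw^i$ in (a)--(c). For small $\e$, the supports of $w^0,\dots,w^k$ are at mutual distance at least $L$. The cross terms therefore vanish in $\|\cdot\|_\e^2$, and they tend to zero in $\D$ by \eqref{eq:far}.
\end{proof}

\subsection{Energy estimates and Palais--Smale condition}

\begin{proposition}\label{prop:lower}
Let $\e_n\to0$ and $u_n\in Z_{\e_n}$, with $t_i(u_n)=\nu_i$ for $1\le i\le k$. Then $\liminf_nJ_{\e_n}(u_n)\ge E$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:cut}. Along a subsequence realizing the lower limit, we may assume that $[w_n^0]\to b\le\delta$ and $\D(w_n^i)\to\theta_i\nu_i^{2p}$. By (c), $1-(b/\nu_i)^{2p}\le\theta_i\le1$. Apply Proposition~\ref{prop:cc}(i) with $K=\Omega_i$. Since $S_i\nu_i^2=\nu_i^{2p}$ and $\theta_i^{1/p}\ge\theta_i$, we get
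\[
\liminf_nJ_{\e_n}(w_n^i)\ge\frac12\theta_i\nu_i^{2p}-\frac1{2p}\nu_i^{2p}\ge m_i-\frac12b^{2p}.
\]
By \eqref{eq:C0}, $\liminf_nJ_{\e_n}(w_n^0)\ge\frac12C_0^{-2}b^2-\frac12b^{2p}$. Adding these bounds and using (a) and \eqref{eq:delta}, we obtain
\[
\liminf_nJ_{\e_n}(u_n)\ge E+\frac{b^2}2\big(C_0^{-2}-(k+1)b^{2p-2}\big)\ge E .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:struct}
Let $\e_n\to0$ and $u_n\in Z_{\e_n}$, with
\[
\limsup_nJ_{\e_n}(u_n)\le E,\qquad\|J_{\e_n}'(u_n)\|\to0 .
\]
Then a subsequence concentrates at points $\xi_i\in\M_i$, $1\le i\le k$, with ground state profiles. Along it, $J_{\e_n}(u_n)\to E$ and $\rho_{\e_n}(u_n)\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cut}(b), $\|w_n^i\|_{\e_n}^2=\D(w_n^i)+o(1)$ for $0\le i\le k$. By \eqref{eq:C0} and \eqref{eq:delta}, $\D(w_n^0)\le\frac12\|w_n^0\|_{\e_n}^2$. Hence $\|w_n^0\|_{\e_n}\to0$.

For $i\ge1$, (c) now gives $[w_n^i]\ge\nu_i/2-o(1)$. By Proposition~\ref{prop:cc}(i) we have $[w_n^i]^{2p}\ge S_i[w_n^i]^2-o(1)$, and so $\liminf_n[w_n^i]\ge\nu_i$. On the other hand, by (a),
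\[
J_{\e_n}(u_n)=\frac{p-1}{2p}\sum_{i=1}^k[w_n^i]^{2p}+o(1).
\]
The upper bound on the energy forces $[w_n^i]\to\nu_i$ for each $i$, and $J_{\e_n}(u_n)\to E$.

Proposition~\ref{prop:cc}(ii) then applies to $w_n^i/[w_n^i]$ with $K=\Omega_i$. The minimum points of $S$ in $\Omega_i$ form the set $\M_i$. So, along a subsequence, $w_n^i$ concentrates at some $\xi_i\in\M_i$, and its profile is a ground state $U_i$. This gives \eqref{eq:conc}. For fixed $R$ and large $n$, the $i$-th term of the sum in \eqref{eq:conc} is supported in $(\Lambda\cap\Omega_i)/\e_n$. Hence $t_0(u_n)\to0$ and $t_i(u_n)\to[U_i]=\nu_i$.
\end{proof}

\begin{proposition}\label{prop:PS}
Fix $\e\in(0,\e_0]$. Every sequence $(u_n)\subset Z_\e$ with $J_\e'(u_n)\to0$ has a convergent subsequence.
\end{proposition}

\begin{proof}
We may assume that $u_n\to u$ weakly in $H_\e$, strongly in $L^r_{\rm loc}$ and a.e. Then $|u_n|^p\to|u|^p$ weakly in $L^{r/p}$. For $\varphi\in C_c^\infty$, we have $|u_n|^{p-2}u_n\overline\varphi\to|u|^{p-2}u\overline\varphi$ strongly in $L^{r/p}$. Hence $J'_\e(u)=0$.

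Put $v_n=u_n-u$. From $J_\e'(u_n)u_n\to0$, $J_\e'(u)u=0$ and \eqref{eq:BL} we get $\|v_n\|_\e^2=\D(v_n)+o(1)$. The set $\Lambda/\e$ is bounded, and $t_0(u)\le\delta$ by Fatou's lemma. So $[v_n]\le2\delta+o(1)$. By \eqref{eq:C0} and \eqref{eq:delta}, $\D(v_n)\le\frac12\|v_n\|_\e^2+o(1)$, and thus $v_n\to0$.
\end{proof}

\subsection{Critical points of the functional}
Choose a point $\bar x_i\in\M_i$ for each $i$. By \eqref{eq:test} and a diagonal choice, for small $\e$ there are functions $W_\e^i\in H_\e$, supported in $\{y:|\e y-\bar x_i|<\beta\}$, such that
\[
[W_\e^i]=\nu_i,\qquad\|W_\e^i\|_\e^2\to S_i\nu_i^2\quad\text{as }\e\to0 .
\]
Let $\Sigma=[1-a_0,1+a_0]^k$, where $a_0=\delta/(2\max_i\nu_i)$, and define
\[
g_\e(a)=\sum_{i=1}^ka_iW_\e^i\quad(a\in\Sigma),\qquad c_\e=\max_{\Sigma}J_\e\circ g_\e .
\]
Then $t_0(g_\e(a))=0$ and $t_i(g_\e(a))=a_i\nu_i$, so that $\rho_\e(g_\e(a))\le\delta/2$. By \eqref{eq:far}, uniformly on $\Sigma$,
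\[
J_\e(g_\e(a))\to\sum_{i=1}^km_i\,\frac{pa_i^2-a_i^{2p}}{p-1}\qquad\text{as }\e\to0 .
\]
The limit attains its maximum $E$ only at $a=(1,\dots,1)$. Therefore
\begin{equation}\label{eq:geom}
c_\e\to E,\qquad\limsup_{\e\to0}\max_{\partial\Sigma}J_\e\circ g_\e<E .
\end{equation}

\begin{proposition}\label{prop:crit}
For every small $\e>0$, the functional $J_\e$ has a critical point in $Z_\e'=\{u\in Z_\e:J_\e(u)\le c_\e\}$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:struct} and an argument by contradiction give $\omega>0$ such that, for all small $\e$,
\begin{equation}\label{eq:annulus}
\|J_\e'(u)\|\ge\omega\qquad\text{if }u\in Z'_\e\text{ and }\rho_\e(u)\ge\delta/2 .
\end{equation}
Fix $\kappa\in(0,1)$ with $3\kappa<\omega\delta/(4C_0)$. By \eqref{eq:geom}, we may take $\kappa$ so small that, for small $\e$, we have $J_\e\circ g_\e\le E-2\kappa$ on $\partial\Sigma$ and $c_\e\le E+\kappa$. By Proposition~\ref{prop:lower}, for small $\e$ we also have
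\begin{equation}\label{eq:barrier}
J_\e(u)>E-\kappa\qquad\text{if }u\in Z_\e\text{ and }t_i(u)=\nu_i\text{ for }1\le i\le k .
\end{equation}

Fix such an $\e$ and suppose that $Z_\e'$ contains no critical point. This set is closed, so Proposition~\ref{prop:PS} gives $\|J_\e'\|\ge\omega_\e>0$ on it. On the set of regular points of $J_\e$, take a locally Lipschitz pseudo-gradient field $Y$, with $\|Y\|_\e\le1$ and $J_\e'(u)Y(u)\ge\frac12\|J'_\e(u)\|$. Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,E-2\kappa]$ and to $1$ on $[E-\kappa,\infty)$. For $a\in\Sigma$ solve
\[
\dot u=-\chi(J_\e(u))Y(u),\qquad u(0)=g_\e(a).
\]
Along a trajectory $J_\e$ is nonincreasing, and it drops by at most $3\kappa$ in total.

A trajectory cannot reach the set $\{\rho_\e=\delta\}$. To do so, it would have to travel a length of at least $\delta/(2C_0)$ in the region $\delta/2\le\rho_\e\le\delta$. There $\frac d{dt}J_\e(u)\le-\frac\omega2\|\dot u\|_\e$ by \eqref{eq:annulus}, so the energy would drop by at least $\omega\delta/(4C_0)>3\kappa$.

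Hence all trajectories stay in $Z'_\e$ and exist for all positive times. As long as $J_\e(u)\ge E-\kappa$, the energy decreases at a rate of at least $\omega_\e/2$. Evaluating the flow at time $4\kappa/\omega_\e$, we obtain a continuous map $g\colon\Sigma\to Z_\e'$ such that
\[
J_\e\circ g\le E-\kappa\ \text{ on }\Sigma,\qquad g=g_\e\ \text{ on }\partial\Sigma .
\]
On $\partial\Sigma$, the map $a\mapsto(t_i(g(a))-\nu_i)_{1\le i\le k}$ equals $((a_i-1)\nu_i)_{1\le i\le k}$. Its Brouwer degree is one, so it vanishes somewhere in $\Sigma$. This contradicts \eqref{eq:barrier}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $u_\e\in Z'_\e$ be the solution given by Proposition~\ref{prop:crit}. Since $c_\e\to E$, Proposition~\ref{prop:struct} applies along every sequence $\e_n\to0$. It gives the concentration property and the convergence of the energy. The estimate \eqref{eq:tail} is Proposition~\ref{prop:tail}. \qed

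\section{The balance of forces}

\subsection{Local regularity}
The following lemma is a local form of the bootstrap argument in \cite{MVS13}.

\begin{lemma}\label{lem:reg}
Every solution $u$ of \eqref{eq:main} satisfies $\phi_u|u|^{p-1}\in L^2_{\rm loc}$ and $u\in H^2_{\rm loc}$.
\end{lemma}

\begin{proof}
By Kato's inequality \cite{Kato},
\[
-\Delta|u|\le f:=C|u|+\phi_u|u|^{p-1}
\]
in the sense of distributions. On any ball, $|u|$ minus the Newtonian potential of the restriction of $f$ to that ball is subharmonic, hence locally bounded above. So $f\in L^t_{\rm loc}$ implies $u\in L^{\tilde q}_{\rm loc}$ whenever $1/\tilde q>(1/t-2/N)_+$.

Suppose that $u\in L^q_{\rm loc}$ with $r\le q<\infty$; this is true for $q=r$. Since $u\in L^r(\R^N)$, the distant part of $|u|^p$ makes a locally bounded contribution to $\phi_u$. Young's inequality then gives $\phi_u\in L^a_{\rm loc}$ for $1/a>(p/q-\alpha/N)_+$. From $q\ge r>\max\{2,p\}$ and $2p/r=1+\alpha/N$ we get
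\[
\max\Big\{\frac1q,\ \frac{p-1}q,\ \frac{2p-1}q-\frac\alpha N\Big\}\le\frac1q+1-\frac2r<1 .
\]
Hence $f\in L^t_{\rm loc}$ for $1\ge1/t>1/q+1-2/r$. It follows that $u\in L^{\tilde q}_{\rm loc}$ for $1/\tilde q>(1/q-\gamma_0)_+$, where $\gamma_0=2/r+2/N-1>0$.

After finitely many steps, $u$ and $\phi_u$ belong to $L^q_{\rm loc}$ for every finite $q$. The equation then shows that $\Delta u\in L^2_{\rm loc}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:force}}
Fix $i$ and write $\xi=\xi_i$, $U=U_i$, $x=x_n^i$ and $\e=\e_n$. Put
\[
v=T_{\e,x}^{-1}u_n,\qquad\nabla_m=\partial_m-\iu(A_{\e,x})_m,\qquad\jj_m=\Im(\overline v\,\nabla_mv),\qquad\varrho=|v|^p .
\]
Below, $V$ and $B$ are evaluated at $x+\e y$ unless another argument is shown, and $d_n$ is expressed in the translated variable. We have
\[
-\sum_m\nabla_m\nabla_mv+Vv=\phi_v|v|^{p-2}v,\qquad\nabla_m\nabla_l-\nabla_l\nabla_m=-\iu B_{lm}.
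\]
Testing the equation with $\iu\varphi v$, for real $\varphi\in C_c^\infty$, gives $\operatorname{div}\jj=0$.

By \eqref{eq:conc}, $v\to U$ in $H^1_{\rm loc}$. So $\jj$ converges in $L^1_{\rm loc}$ to the current $\jj^U$ of $U$, which is also divergence free. By Proposition~\ref{prop:tail} and lower semicontinuity, $\int_{|y|>R}|D^\xi U|^2+|U|^2\le CR^{-s}$. As $s>2$, we have $|y|U\in L^2$ and $|y|\,\jj^U\in L^1$.

\emph{Step 1: a local identity.} Let
\[
\Theta_{ml}=\Re\big(\overline{\nabla_mv}\,\nabla_lv\big)-\frac12\delta_{ml}\sum_h|\nabla_hv|^2 .
\]
By Lemma~\ref{lem:reg}, the following identity holds in $L^1_{\rm loc}$:
\[
\sum_m\partial_m\Theta_{ml}=\frac12V\,\partial_l|v|^2-\frac1p\phi_v\,\partial_l\varrho-(B\jj)_l .
\]
Choose $\beta_0>0$ such that $8\beta_0$ is smaller than all mutual distances between $\xi_1,\dots,\xi_k$, and let $\eta=\zeta_{\beta_0/\e}$. For large $n$ we have $d_n=|y|$ on $\supp\eta$. Multiplying by $\eta$ and integrating, we obtain
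\begin{multline}\label{eq:poho}
\frac\e2\int\eta\,(\partial_lV)|v|^2+\int\eta\,(B\jj)_l
=\sum_m\int\Theta_{ml}\,\partial_m\eta-\frac12\int V|v|^2\partial_l\eta\\
+\frac1p\int\phi_v\varrho\,\partial_l\eta
+\frac1{2p}\iint\big(\eta(y)-\eta(z)\big)\,\partial_lI_\alpha(y-z)\,\varrho(y)\varrho(z)\,dy\,dz .
\end{multline}
To justify the last two terms, replace $I_\alpha$ by $I^t(y)=(|y|^2+t^2)^{-\mu/2}$ in $-\int\eta\,\phi_v\partial_l\varrho$, integrate by parts, and symmetrize in $y$ and $z$. Then let $t\to0$. Dominated convergence applies, because $\phi_v|\nabla\varrho|\in L^1_{\rm loc}$, $I^t\le I_\alpha$ and $|y||\nabla I^t(y)|\le\mu I_\alpha(y)$.

\emph{Step 2: the right-hand side of \eqref{eq:poho} is $o(\e)$.} We have $|\nabla\eta|\le C\e$, and $\nabla\eta$ is supported in $\{d_n\ge\beta_0/\e\}$. So the first three terms are $o(\e)$, by Proposition~\ref{prop:tail} and \eqref{eq:CS}. The last term is at most
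\[
C\e\iint_{\{\eta(y)\ne\eta(z)\}}I_\alpha(y-z)\varrho(y)\varrho(z)\,dy\,dz .
\]
If $\eta(y)\neq\eta(z)$, then either one of the two points lies in $\{d_n\ge\beta_0/(2\e)\}$, or they lie near different peaks and $|y-z|\ge c/\e$. The first case contributes $o(1)$ to the integral, by Proposition~\ref{prop:tail} and \eqref{eq:CS}. The second case contributes $o(1)$ by \eqref{eq:far}.

\emph{Step 3: passage to the limit.} Since $\operatorname{div}\jj=0$ and $|y||\nabla\eta|\le C$,
\[
\int\eta\,\jj_m=-\int y_m\,\jj\cdot\nabla\eta=O(\e^s)=o(\e).
\]
We may therefore replace $B(x+\e y)$ by $B(x+\e y)-B(x)$ in \eqref{eq:poho}. This difference is bounded by $C\e|y|$ on $\supp\eta$. Summing the bound of Proposition~\ref{prop:tail} over dyadic annuli gives
\[
\int_{|y|>R}\eta\,\big(|v|^2+|y||\jj|\big)\le CR^{1-s},
\]
uniformly in $n$. Dividing \eqref{eq:poho} by $\e$ and letting $n\to\infty$, we arrive at
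\begin{equation}\label{eq:prelim}
\frac12\partial_lV(\xi)\int|U|^2+\sum_{h,m}\partial_hB_{lm}(\xi)\,\Gamma_{hm}=0,\qquad\Gamma_{hm}=\int y_h\,\jj^U_m .
\end{equation}
Testing $\operatorname{div}\jj^U=0$ with $y_hy_m\zeta_R$ and letting $R\to\infty$ shows that $\Gamma$ is antisymmetric. Since $\partial_hB_{lm}+\partial_mB_{hl}+\partial_lB_{mh}=0$, the sum in \eqref{eq:prelim} equals
\[
-\frac12\sum_{h,m}\partial_lB_{mh}(\xi)\,\Gamma_{hm}=-\frac12\int\jj^U\cdot\partial_lB(\xi)y .
\]
This proves \eqref{eq:force}.

Finally, $|y|U\in L^2$ implies that $U\in X_z$ for every $z\in\R^N$, and that $z\mapsto\Q_z(U)$ is of class $C^1$. Identity \eqref{eq:force} says exactly that $\xi$ is a critical point of this function. If $U$ is a ground state, then $S(z)\le\Q_z(U)/[U]^2$ for all $z$, with equality at $z=\xi$. Hence, if $\CC$ is differentiable at $\xi$, then $\nabla S(\xi)=0$ and $\nabla\CC(\xi)=0$. \qed

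\end{document}
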